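\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\Bd}{\mathscr{B}}
\newcommand{\Tg}{\mathscr{T}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Kset}{\mathbb{K}}
\newcommand{\Lset}{\mathbb{L}}
\newcommand{\Rset}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{An elementary proof of the algebraic condition
for bifurcations of homoclinic orbits}
\author{Claude}
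\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a homoclinic orbit to a hyperbolic saddle of a four-dimensional
analytic system, lying on an analytic invariant surface.
Bl\'azquez-Sanz and Yagasaki proved that the variational equation along such an
orbit has a triangularizable differential Galois group whenever it has two
independent bounded solutions. We give a short proof of their theorem.
At each end of the orbit the plane of bounded solutions has, in suitable
coordinates, a slope that is bounded and periodic in complex time.
Riemann's removable singularity theorem then puts the slope in the base field.
Neither the local theory of regular singular points nor Schlesinger's density
theorem is used, and resonances and Jordan blocks need no separate treatment.
\end{abstract}

\section{Introduction}

A homoclinic orbit to a hyperbolic saddle may undergo a saddle-node or pitchfork
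bifurcation when the stable and unstable manifolds share an extra tangent
direction along it (see, e.g., \cite{BY12,G92,K97}).
Bl\'azquez-Sanz and Yagasaki \cite{BY12} found a setting in which this degeneracy
has an algebraic consequence: the linearized equation becomes solvable by
quadratures. Our purpose is to prove their theorem by elementary means.

The setting is an analytic system
\begin{equation}
\dot x=f(x),\qquad x\in\Rset^4,
\label{eqn:sys}
\end{equation}
with the two properties below. (In \cite{BY12} the system also has a parameter,
which is frozen in the theorem and is therefore omitted here.)
\begin{enumerate}
\item[\bf(A1)]
$f(0)=0$, and the eigenvalues of $\D f(0)$ are real and satisfy
$\lambda_1\le\lambda_2<0<\lambda_3\le\lambda_4$.
\item[\bf(A2)]
There is an orbit $x^\h(t)$ homoclinic to the origin. Together with the origin,
it lies on a two-dimensional analytic invariant submanifold $\M$.
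\end{enumerate}
Linearizing \eqref{eqn:sys} along $x^\h(t)$ gives the
\emph{variational equation (VE)}
\begin{equation}
\dot\xi=A(t)\xi,\qquad A(t)=\D f(x^\h(t)).
\label{eqn:ve}
\end{equation}
One bounded solution is $\dot x^\h(t)$, and the degeneracy in question is the
following.
\begin{enumerate}
\item[\bf(C)]
Some solution of \eqref{eqn:ve} is bounded on $\Rset$ and is not a constant
multiple of $\dot x^\h(t)$.
\end{enumerate}
Let $\Gamma_\loc$ be a desingularized neighborhood of the homoclinic loop in its
complexification. It consists of two disks, centered at $t=\pm\infty$, joined by a
narrow band (see Section~\ref{sec:field}).

\begin{thm}[{\cite[Theorem~1.1]{BY12}}]
\label{thm:main}
Under {\rm(A1)}, {\rm(A2)} and {\rm(C)}, the differential Galois group of the
VE~\eqref{eqn:ve} over the field of meromorphic functions on $\Gamma_\loc$ is
triangularizable.
\end{thm}

The proof in \cite{BY12} splits the VE into tangential and normal parts by a
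moving frame. It finds a common eigenvector of the monodromy matrices of the
normal part from the normal forms at a regular singular point, treating the
nonresonant, resonant and logarithmic cases in turn. Schlesinger's density theorem
leads from monodromy to the Galois group, and variation of constants leads back to
the full VE. The same method is applied to Sturm--Liouville problems in \cite{BY10}.
Yagasaki \cite[Section~2]{Y21} later gave a second proof, in which $\M$ may be
replaced by hypotheses on the expansions of the orbit and of one unbounded
solution. It handles the $4\times4$ monodromy matrices directly, but again rests
on local expansions in powers and logarithms, on a division into cases, and on
Schlesinger's theorem.

We do not expand any solution of the VE. The bounded solutions form a plane
$\Bd$, and the solutions tangent to $\M$ form a plane $\Tg$. We show that both
planes are defined by linear equations over the base field, so that the Galois
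group preserves the flag
\[
\Bd\cap\Tg\subset\Bd\subset\Bd+\Tg .
\]
For $\Tg$ this follows at once from the analyticity of $\M$. For $\Bd$ it follows
from one differential inequality and the removable singularity theorem.

The flag is essentially the one that appears in \cite{Y21}, and $\Gamma_\loc$ is
constructed as in \cite{BY12}. The inequality is the classical cone condition of
hyperbolic dynamics (cf.\ \cite[Section~6.2]{KH95}). Slopes of invariant manifolds
are also a familiar tool for studying their transversality (see, e.g.,
\cite{DGP13}). Our contribution is to apply the cone condition in complex time,
where it replaces both the local expansions and the density theorem.

In Section~2 we describe the base field and the Galois group.
Theorem~\ref{thm:main} is proved in Section~3, and Section~4 displays the slope in
an example.

\section{Differential Galois theory}

\subsection{The base field}
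\label{sec:field}

On $\M$ the origin is a hyperbolic equilibrium with a homoclinic orbit, so it is
neither a sink nor a source. It is thus a saddle, with eigenvalues
$\nu_+<0<\nu_-$. The definition of $\Gamma_\loc$ depends on the classical
separatrix theorem for an analytic planar saddle: an orbit that tends to the saddle
as $t\to\pm\infty$ eventually lies on a nonsingular analytic invariant curve
through it, tangent to the eigenvector for $\nu_\pm$
(see \cite{CS14} or \cite[Section~7]{IY08}).

In an analytic coordinate $w$ on such a curve, the system reads
$\dot w=b(w)=\nu_\pm w+O(w^2)$. The new analytic coordinate
\[
z=w\exp\int_0^w\Bigl(\frac{\nu_\pm}{b(y)}-\frac1y\Bigr)\dd y
\]
satisfies $\dot z=\nu_\pm z$. Hence there are maps $h_\pm$, holomorphic near $0$
and vanishing there, such that
\begin{equation}
x^\h(t)=h_\pm(\e^{\nu_\pm t})\quad\text{for $t$ near $\pm\infty$}.
\label{eqn:ends}
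\end{equation}
For large $r$ and small $\delta>0$, both $x^\h(t)$ and $A(t)$ therefore extend
holomorphically to the simply connected domain
\[
\Omega=H_-\cup\{|\im t|<\delta\}\cup H_+,\qquad H_\pm=\{\pm\re t>r\}.
\]
On $H_\pm$ the matrix $A(t)$ has the imaginary period $\omega_\pm=2\pi i/\nu_\pm$,
and it tends to $\D f(0)$ as $\re t\to\pm\infty$, uniformly in $\im t$.

The surface $\Gamma_\loc$ is obtained from $\Omega$ by rolling up each half-plane
$H_\pm$ into a punctured disk, with coordinate $z=\e^{\nu_\pm t}$, and filling in
the center $0_\pm$. Let $\Kset$ be its field of meromorphic functions, with
derivation $\dd/\dd t$. We regard the elements of $\Kset$ as functions on $\Omega$.
Then a meromorphic function $a$ on $\Omega$ belongs to $\Kset$ if and only if there
are germs $a_\pm$, meromorphic at $0$, such that
\begin{equation}
a(t)=a_\pm(\e^{\nu_\pm t})\quad\text{for real $t$ near $\pm\infty$}.
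\label{eqn:test}
\end{equation}
Indeed, the identity theorem extends \eqref{eqn:test} to a half-plane, and then
extends the relation $a(t+\omega_\pm)=a(t)$ to all of $H_\pm$.

\subsection{The Galois group and invariant planes}

Since $\Omega$ is simply connected, the holomorphic solutions of \eqref{eqn:ve} on
$\Omega$ form a four-dimensional complex vector space $\Sol$, and every local
solution extends to an element of $\Sol$. The components of these solutions
generate over $\Kset$ a differential field $\Lset$ of meromorphic functions on
$\Omega$. Its constants are the complex numbers, so it is a Picard--Vessiot
extension \cite[Chapter~1]{VS03}. The \emph{differential Galois group} $G$ consists
of the automorphisms of $\Lset$ that fix $\Kset$ pointwise and commute with
$\dd/\dd t$. It acts linearly on $\Sol$, component by component, and it is
\emph{triangularizable} if it preserves a complete flag in $\Sol$.
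We need nothing from differential Galois theory beyond these definitions.

\begin{defn}
Fix linear coordinates $\xi=(u,v)\in\Cset^2\times\Cset^2$. Let $\W\subset\Sol$ be a
\emph{plane}, i.e., a two-dimensional subspace, and write a basis of $\W$ as the
columns of a matrix $\binom{U}{V}$ with $2\times2$ blocks. If $\det U\not\equiv0$,
the meromorphic matrix function $P=VU^{-1}$ on $\Omega$ is called the \emph{slope}
of $\W$.
\end{defn}

Wherever $U(t)$ is invertible, the space $\W(t)=\{\xi(t)\mid\xi\in\W\}$ is the
graph $v=P(t)u$.

\begin{lem}
\label{lem:slope}
If, in some linear coordinates, a plane $\W$ has a slope with entries in $\Kset$,
then $G$ preserves $\W$.
\end{lem}

\begin{proof}
Every $(u,v)\in\W$ satisfies $v=Pu$. Conversely, a solution satisfying $v=Pu$
agrees with an element of $\W$ at a point where $U$ is invertible, and hence
everywhere. So $\W$ is defined in $\Sol$ by linear equations with coefficients in
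$\Kset$, and $G$ fixes these coefficients.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Tangential solutions}

The linearized flow carries tangent planes of $\M$ to tangent planes of $\M$.
Hence there is a plane $\Tg\subset\Sol$ such that
$\Tg(t)=T_{x^\h(t)}\M\otimes\Cset$ for all real $t$.

\begin{lem}
\label{lem:T}
The group $G$ preserves $\Tg$.
\end{lem}

\begin{proof}
Choose linear coordinates in which $T_0\M=\Rset^2\times\{0\}$, and let $p$ be the
projection onto the first factor. Near the origin $\M$ is the graph of an analytic
map $g$. For real $t$ near $\pm\infty$, the slope of $\Tg$ is therefore
$\D g\bigl(p\,h_\pm(\e^{\nu_\pm t})\bigr)$. Its entries have the form
\eqref{eqn:test}, so Lemma~\ref{lem:slope} applies.
\end{proof}

\subsection{Bounded solutions}

Put $\Lambda=\diag(\lambda_1,\dots,\lambda_4)$ and $c=\min_j|\lambda_j|$.
From now on we use coordinates $\xi=(u,v)$ given by a Jordan basis of $\D f(0)$,
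rescaled so that $\|\D f(0)-\Lambda\|<c/2$. Thus $u$ is the stable and $v$ the
unstable component. Norms refer to the standard Hermitian product
$\langle\cdot,\cdot\rangle$ in these coordinates. Fix $R>r$ such that
\[
\|A(t)-\Lambda\|\le c/2\quad\text{for $|\re t|>R$}.
\]
With $C=\|\Lambda\|+c/2$, Gronwall's inequality on vertical segments gives
\begin{equation}
|\xi(t)|\le\e^{C|\im t|}\,|\xi(\re t)|
\quad\text{for $\xi\in\Sol$ and $|\re t|>R$}.
\label{eqn:gronwall}
\end{equation}
Let $\Bd_\pm\subset\Sol$ be the space of solutions that stay bounded as
$t\to\pm\infty$ along the real axis, and let $\Bd=\Bd_+\cap\Bd_-$.

\begin{lem}
\label{lem:cone}
Every $(u,v)\in\Bd_+$ satisfies $|v(t)|\le|u(t)|$ for $\re t>R$, and every
$(u,v)\in\Bd_-$ satisfies $|u(t)|\le|v(t)|$ for $\re t<-R$.
\end{lem}

\begin{proof}
Let $\xi=(u,v)\in\Bd_+$ and put $q=|v|^2-|u|^2=\langle J\xi,\xi\rangle$, where
$J=\diag(-1,-1,1,1)$. Note that $J\Lambda=\diag(|\lambda_1|,\dots,|\lambda_4|)$.
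If $\re t>R$, then along the horizontal ray $t+\tau$, $\tau\ge0$, we have
\[
\frac{\dd q}{\dd\tau}=2\re\langle JA\xi,\xi\rangle
\ge2c|\xi|^2-2\|A-\Lambda\|\,|\xi|^2\ge c|\xi|^2\ge cq .
\]
Hence $q(t+\tau)\ge\e^{c\tau}q(t)$. Since $\xi$ is bounded on the ray by
\eqref{eqn:gronwall}, we must have $q(t)\le0$. The second statement follows by
reversing time and exchanging $u$ and $v$.
\end{proof}

\begin{lem}
\label{lem:B}
Under condition~{\rm(C)}, $\Bd$ is a plane and $G$ preserves it.
\end{lem}

\begin{proof}
Let $\re t>R$. By Lemma~\ref{lem:cone}, an element of $\Bd_+$ with $u(t)=0$
vanishes at $t$, and hence identically. So $\dim\Bd_+\le2$, and (C) shows that
$\Bd=\Bd_+$ is a plane. It also follows that, for a basis $\binom UV$ of $\Bd$, the
block $U(t)$ is invertible. The slope $P=VU^{-1}$ is thus holomorphic for
$\re t>R$, and Lemma~\ref{lem:cone} gives $\|P(t)\|\le1$ there.

If $\xi\in\Bd_+$, then $\xi(t\pm\omega_+)$ are solutions on $H_+$, and they extend
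to elements of $\Bd_+$ by \eqref{eqn:gronwall}. Hence $\Bd(t+\omega_+)=\Bd(t)$, that
is, $P(t+\omega_+)=P(t)$. Consequently
\[
P(t)=P_+(\e^{\nu_+t})\quad\text{for $\re t>R$},
\]
where $P_+$ is holomorphic and bounded on a punctured disk. By Riemann's removable
singularity theorem, $P_+$ is holomorphic at $0$.

The same argument at the other end, with $u$ and $v$ exchanged, gives
$UV^{-1}=Q(\e^{\nu_-t})$ for $\re t<-R$, with $Q$ holomorphic at $0$. As
$\det U\not\equiv0$ on the connected set $\Omega$, we have $\det Q\not\equiv0$. So
$P(t)=Q(\e^{\nu_-t})^{-1}$ for $\re t<-R$, and $Q^{-1}$ is meromorphic at $0$.
The entries of $P$ thus have the form \eqref{eqn:test}, and Lemma~\ref{lem:slope}
applies.
\end{proof}

\subsection{The invariant flag}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since the origin is a saddle on $\M$, the plane $T_0\M$ contains an unstable
eigenvector of $\D f(0)$, for which $|v|>|u|=0$. By continuity, $\Tg(t)$ contains a
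vector with $|v|>|u|$ when $t>0$ is large. Hence $\Tg\ne\Bd$ by
Lemma~\ref{lem:cone}. Both planes contain $\dot x^\h\ne0$, so the spaces
\[
\Bd\cap\Tg\;\subset\;\Bd\;\subset\;\Bd+\Tg\;\subset\;\Sol
\]
have dimensions $1,2,3,4$. By Lemmas~\ref{lem:T} and \ref{lem:B}, $G$ preserves
each of them.
\end{proof}

\begin{rmk}
The shape of $\Gamma_\loc$ is immaterial. Let $\Gamma'$ be any simply connected
neighborhood of the arc $\Rset\cup\{0_\pm\}$ in the desingularized curve, on which
the VE has no singularities other than $0_\pm$. The two slopes are rational in the
solutions, so they continue meromorphically along every path in
$\Gamma'\setminus\{0_\pm\}$. We have shown that they are single-valued and
meromorphic near the arc, and every loop in $\Gamma'\setminus\{0_\pm\}$ can be
deformed into a thin neighborhood of the arc. They are therefore meromorphic on
$\Gamma'$, and the same flag is invariant under the Galois group over $\Gamma'$.
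\end{rmk}

\section{Example}

To see why the slope is easier to handle than the solutions, consider the steady
coupled Ginzburg--Landau system of \cite[Section~5]{BY12} in the symmetric case,
\begin{align*}
\dot x_1&=x_3,&\dot x_3&=x_1-(x_1^2+\beta_1x_2^2)x_1,\\
\dot x_2&=x_4,&\dot x_4&=sx_2-(\beta_1x_1^2+\beta_2x_2^2)x_2,
\end{align*}
with $s>0$. The invariant plane $\M=\{x_2=x_4=0\}$ carries the homoclinic orbit
$x_1=\sqrt2\,\sech t$, for which $\nu_\pm=\mp1$. The VE is equivalent to
\[
\ddot\xi_1=(1-6\sech^2t)\xi_1,\qquad
\ddot\xi_2=(s-2\beta_1\sech^2t)\xi_2 .
\]
When $2\beta_1=s+\sqrt s$, these equations have the bounded solutions
$\xi_1=\sech t\tanh t$ and $\xi_2=\sech^{\sqrt s}t$, so (C) holds.
The second solution is branched at $0_\pm$ unless $\sqrt s$ is an integer.
In contrast, in the coordinates $u=(\xi_1,\xi_2)$ and $v=(\xi_3,\xi_4)$, the slope
of $\Bd$ is
\[
P(t)=\diag\bigl(\coth t-2\tanh t,\;-\sqrt s\,\tanh t\bigr).
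\]
It is rational in $\e^t$, and so has entries in $\Kset$, for every $s$.

\begin{thebibliography}{99}

\bibitem{BY12}
D.~Bl\'azquez-Sanz and K.~Yagasaki,
Analytic and algebraic conditions for bifurcations of homoclinic orbits~I:
Saddle equilibria,
\emph{J. Differential Equations} \textbf{253} (2012), 2916--2950.
Statements are cited from the 2010 version, arXiv:1009.0977.

\bibitem{BY10}
D.~Bl\'azquez-Sanz and K.~Yagasaki,
Galoisian approach for a Sturm--Liouville problem on the infinite interval,
arXiv:1009.0979.

\bibitem{CS14}
S.~A.~Carrillo and F.~Sanz,
Briot--Bouquet's theorem in high dimension,
\emph{Publ. Mat.}, extra volume (2014), 135--152.

\bibitem{DGP13}
A.~Delshams, P.~Guti\'errez and J.~R.~Pacha,
Transversality of homoclinic orbits to hyperbolic equilibria in a Hamiltonian
system, via the Hamilton--Jacobi equation,
\emph{Physica D} \textbf{243} (2013), 64--85.

\bibitem{G92}
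J.~Gruendler,
Homoclinic solutions for autonomous dynamical systems in arbitrary dimension,
\emph{SIAM J. Math. Anal.} \textbf{23} (1992), 702--721.

\bibitem{IY08}
Yu.~Ilyashenko and S.~Yakovenko,
\emph{Lectures on Analytic Differential Equations},
American Mathematical Society, Providence, RI, 2008.

\bibitem{KH95}
A.~Katok and B.~Hasselblatt,
\emph{Introduction to the Modern Theory of Dynamical Systems},
Cambridge University Press, Cambridge, 1995.

\bibitem{K97}
J.~Knobloch,
Bifurcation of degenerate homoclinic orbits in reversible and conservative systems,
\emph{J. Dynam. Differential Equations} \textbf{9} (1997), 427--444.

\bibitem{VS03}
M.~van der Put and M.~F.~Singer,
\emph{Galois Theory of Linear Differential Equations},
Springer, Berlin, 2003.

\bibitem{Y21}
K.~Yagasaki,
Analytic and algebraic conditions for bifurcations of homoclinic orbits~II:
Reversible systems,
arXiv:2107.12077.

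\end{thebibliography}

\end{document}
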